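# Exponentially long black hole evolutions with the BSSN system by pseudo-spectral methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a pseudo-spectral method for the BSSN system in second order in space form, and prove that it evolves an excised Schwarzschild black hole for a time that grows exponentially with the radial resolution. The equations are fully non-linear, no symmetry is imposed, and the outer boundary may lie at any fixed radius $R_{out}\ge 11M$. We first show that with our gauge and boundary conditions the linearized continuum problem has no exponentially growing mode at any multipole. We then show, for every fixed angular resolution, that the growth rates of the discrete system are at most $e^{-cN}/M$, where $N$ is the radial polynomial degree. As a result the non-linear evolution converges geometrically up to times $Me^{cN}$. With an exponentially weak relaxation term it does so for all time. All results are analytical.

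## I. Introduction

Waveform models for gravitational wave detectors rely on long simulations of black holes. Many of these use the BSSN system [1] with finite differences, although spectral methods are more accurate for smooth solutions. Tichy [2] was the first to combine BSSN with a pseudo-spectral method. His evolutions of a single excised black hole ended after about $100M$ because of exponentially growing modes. He suggested that constraint additions and constraint preserving boundary conditions might help.

With a different lapse and spherical harmonic filters, Tichy later reached several thousand $M$ [3]. Those runs also ended in exponential growth, after a time roughly proportional to the outer radius. Discontinuous Galerkin methods have been applied to BSSN in spherical symmetry [4], and first order generalized harmonic codes evolve a single black hole for $10^4M$ or more [5]. These are numerical observations.

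On the analytical side there are well-posedness results for BSSN with boundaries [6–8], but well-posedness allows exponential growth. Energy estimates for second order spectral methods are known for scalar waves [9]. The linear stability theorems for black holes [10] involve neither an artificial boundary nor a discretization. To our knowledge, no published result excludes exponential growth for a three-dimensional BSSN black hole evolution.

The aim of this paper is to prove such a result. If an error $e^{-cN}$ grows at a fixed exponential rate, the run-time is proportional to $N$. For the method given here it is exponential in $N$, on a domain of fixed size. As in [2] we use excision, a fixed shift and a constant densitized lapse, and we evolve no extra variables. We change the slicing, two constraint additions, the outer boundary conditions and the filter.

We set $G=c=1$, and from Sec. II C on also $M=1$. Section II describes the method and shows that the continuum problem has no growing modes. Section III states and proves the result for the discrete non-linear evolution. Section IV discusses its scope.

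## II. Description of the method and analysis of its boundary conditions

### A. The BSSN system and its linearization

We write $g_{ij}=e^{4\phi}\tilde\gamma_{ij}$ and $K_{ij}=e^{4\phi}(\tilde A_{ij}+K\tilde\gamma_{ij}/3)$. The constraints are

$$
\mathcal G^i=\tilde\Gamma^i-\tilde\gamma^{jk}\tilde\Gamma^i_{jk},\qquad
\mathcal M_i=D^jK_{ij}-D_iK,\qquad
\mathcal H=\tfrac12\big(g^{ij}\hat R_{ij}+K^2-K_{ij}K^{ij}\big),
$$

where $\hat R_{ij}=R_{ij}+\tilde\gamma_{k(i}\partial_{j)}\mathcal G^k$ is the BSSN form of the Ricci tensor. We evolve

$$
\begin{aligned}
\partial_t\tilde\gamma_{ij}&=-2\alpha\tilde A_{ij}+\pounds_\beta\tilde\gamma_{ij},\qquad
\partial_t\phi=\tfrac16(-\alpha K+D_i\beta^i),\\
\partial_t\tilde A_{ij}&=e^{-4\phi}[-D_iD_j\alpha+\alpha\hat R_{ij}]^{TF}
+\alpha(K\tilde A_{ij}-2\tilde A_{ik}\tilde A^k_j)+\pounds_\beta\tilde A_{ij},\\
\partial_tK&=-D^iD_i\alpha+\alpha(\tilde A^{ij}\tilde A_{ij}+\tfrac13K^2)+\pounds_\beta K+\tfrac12\alpha\mathcal H,\\
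\partial_t\tilde\Gamma^i&=-2\tilde A^{ij}\partial_j\alpha
+2\alpha(\tilde\Gamma^i_{jk}\tilde A^{jk}+6\tilde A^{ij}\partial_j\phi-\tfrac23\tilde\gamma^{ij}\partial_jK)
+\tilde\gamma^{jk}\partial_j\partial_k\beta^i\\
&\quad+\tfrac13\tilde\gamma^{ij}\partial_j\partial_k\beta^k
+\beta^j\partial_j\tilde\Gamma^i-\tilde\Gamma^j\partial_j\beta^i
+\tfrac23(\tilde\Gamma^i-\mathcal G^i)\partial_k\beta^k .
\end{aligned}\tag{1}
$$

This is the system of [2] with its parameter $\xi$ set to $2/3$, and with $\alpha\mathcal H/2$ added to the $K$ equation. Both kinds of constraint addition are known [7, 11]. The gauge is

$$
\alpha=\sqrt g,\qquad \beta^i=\beta n^i,\qquad \beta=\sqrt{2M/r},\qquad n^i=x^i/r .
$$

The 15 unknowns $U$ are $\phi$, $K$, $\tilde\Gamma^i$ and the Euclidean trace-free parts of $\tilde\gamma_{ij}$ and $\tilde A_{ij}$. The two traces are recovered from $\det\tilde\gamma=1$ and $\tilde\gamma^{ij}\tilde A_{ij}=0$. We abbreviate (1) as $\partial_tU=F(U)$. The domain is the shell $R_{in}\le r\le R$ with

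$$
0<R_{in}<2M,\qquad R=R_{out}\ge 11M .
$$

This includes the shell from $1.85M$ to $16M$ used in [2].

The Schwarzschild metric in Painlevé–Gullstrand coordinates, also evolved in [12], is a stationary solution $\bar U$. With $b=\beta/r=-2\beta'$ it reads

$$
g_{ij}=\delta_{ij},\qquad \bar K_{ij}=\partial_i\beta_j=b(\delta_{ij}-\tfrac32n_in_j),\qquad \bar K=\tfrac32b .
$$

We describe a perturbation of $\bar U$ by $h_{ij}=\delta g_{ij}$, $\kappa_{ij}=\delta K_{ij}$ and $f_i=\delta\tilde\Gamma^i-\frac23\partial_ih$. Here $h$ and $\kappa$ denote Euclidean traces. To first order $\delta\alpha=h/2$ and $\mathcal G_i=f_i-\partial_jh_{ij}+\partial_ih$. The tensor $K_{ij}$ obeys the ADM equation with the extra term

$$
P_{ij}=\partial_{(i}\mathcal G_{j)}-\tfrac12\mathcal H\delta_{ij}. \tag{2}
$$

Let $\partial_0=\partial_t-\beta\partial_r$, acting on Cartesian components. The linearized system $\partial_tU=\mathcal LU$ is

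$$
\partial_0h_{ij}=-2\kappa_{ij}+2\bar K_{k(i}h_{j)k}-h\bar K_{ij},\tag{3}
$$

$$
\begin{aligned}
\partial_0\kappa_{ij}\simeq{}&-\tfrac12\Delta h_{ij}+\partial_{(i}f_{j)}-\tfrac14\delta_{ij}\partial_kf_k
+\bar K\kappa_{ij}-2\bar K_{k(i}\kappa_{j)k}\\
&+\kappa\bar K_{ij}-\tfrac12\delta_{ij}(\bar K\kappa-\bar K_{kl}\kappa_{kl}),
\end{aligned}\tag{4}
$$

$$
\partial_0f_i\simeq-\bar K_{ij}f_j+2\bar K_{jk}\partial_jh_{ki}-\bar K_{jk}\partial_ih_{jk}-2\bar K_{ij}\partial_jh+\bar K\partial_ih .\tag{5}
$$

The sign $\simeq$ means equality up to terms that contain only $h_{ij}$ and its angular derivatives.

The radial characteristic fields are $W=(w^+,w^-,f)$, where

$$
w^\pm_{ij}=d_{ij}-2n_{(i}f_{j)}+\tfrac12\delta_{ij}f_n\mp2\kappa_{ij},\qquad d_{ij}=\partial_rh_{ij}. \tag{6}
$$

An index $n$ denotes the radial component, $A,B$ denote orthonormal tangential components, and $T$ denotes the tangential trace. Equations (3)–(5) give

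$$
\partial_tW\simeq\mathsf C\,\partial_rW+\mathsf QW,\qquad
\mathsf C=\mathrm{diag}(c_+,c_-,c_f)=\mathrm{diag}(\beta+1,\ \beta-1,\ \beta). \tag{7}
$$

The operator $\mathsf Q$ contains no radial derivatives. We need only its diagonal blocks. Equation (5) reads

$$
\partial_0f_n\simeq b(\tfrac12f_n+2d_{nn}+\tfrac32d_T),\qquad
\partial_0f_A\simeq-b(f_A+d_{nA}). \tag{8}
$$

If $w^\pm=0$, then $d_{nn}=\frac32f_n$, $d_T=-f_n$ and $d_{nA}=f_A$. Hence $\mathsf Q_{ff}$ multiplies $f_n$ by $2b$ and $f_A$ by $-2b$.

If only $w=w^\pm$ is non-zero, then $d_{ij}=\mp2\kappa_{ij}=w_{ij}/2$. The term $2d_{ij}/r$ in $\Delta h_{ij}$ contributes $\pm w/r$ to $\partial_0w$. Since $\partial_0\partial_r=\partial_r\partial_0+\beta'\partial_r$, the other undifferentiated terms from (3) and (4) contribute $\frac b2w_{ij}-\frac b4\delta_{ij}(2w_{nn}+\frac12w_T)$. Adding the contribution of (8), we find $\mathsf Q_{\pm\pm}=\pm1/r+bq$ with

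$$
(qw)_{nn}=-\tfrac32w_{nn}-\tfrac54w_T,\quad (qw)_T=w_T,\quad (qw)_{nA}=w_{nA},\quad (qw)^{TF}_{AB}=\tfrac12w^{TF}_{AB}. \tag{9}
$$

### B. Boundary conditions

At $R_{in}$ we have $\beta>1$, so all fields leave the domain and we impose nothing. At $R$ the nine fields $W^{in}=(w^+,f)$ enter. Six of our conditions there are

$$
\mathcal H=0,\qquad [\partial_t+(1-\beta)\partial_r](r\mathcal G^i)=0, \tag{10}
$$

$$
\Psi_{AB}\equiv\big[R_{AB}+KK_{AB}-K_{Ak}K^k_B+s^k(D_kK_{AB}-D_{(A}K_{B)k})\big]^{TF}=0 . \tag{11}
$$

In (11), $s^i$ is the outward unit normal of the sphere, and $TF$ refers to its induced metric. This is the familiar condition $\Psi_0=0$ [13, 14]. Time derivatives in boundary conditions are always eliminated with (1).

The other three conditions fix the gauge. Let $\mathcal K$ be the Gauss curvature of the sphere $r=\text{const}$, and let

$$
\mu=\mathcal K-\tfrac14\big[(D_is^i)^2-(K-K_{ij}s^is^j)^2\big].
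$$

On $\bar U$ we have $\mu=2M/r^3$. With $h_{ij}=g_{ij}-\delta_{ij}$ and $\kappa_{ij}=K_{ij}-\bar K_{ij}$, define

$$
\begin{aligned}
X&=\frac r3\Big(1-\frac{r^3\mu}{2M}\Big),\qquad
\Theta=\tfrac12h-\tfrac12\beta^2h_{nn}+\beta\beta'X,\qquad
E_A=\beta\,\partial_th_{nA}+\partial_A\Theta,\\
E_n&=(1+\beta)\big[\tfrac12\partial_rh-\beta\kappa_{nn}+\beta\beta'h_{nn}+\beta\beta''X\big]
+\tfrac12(\partial_t-\beta')(h+\beta h_{nn})+\beta'\Theta+\beta'^2X .
\end{aligned}
$$

Their meaning will appear in Eq. (23). We impose

$$
(\partial_t+1/R)E_i-\mathcal C_i=0, \tag{12}
$$

where $\mathcal C_i$ is a combination of constraints that we now specify.

Let $y=(W,h_{ij})$, and let $\cong$ denote equality of linearizations up to terms in $y$ and its angular derivatives. From (6),

$$
\mathcal H\cong\tfrac12\partial_rf_n,\qquad
\partial_r\mathcal G_n\pm2\mathcal M_n\cong\partial_rw^\pm_T,\qquad
\partial_r\mathcal G_A\pm2\mathcal M_A\cong-\partial_rw^\pm_{nA}. \tag{13}
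$$

The linearization of $X$ contains $W$ only through $d_T$ and $\kappa_T$, that is, through $f_n$ and $w^\pm_T$. Therefore

$$
\partial_tE_n\cong\tfrac12(1+\beta)^3\partial_rw^+_{nn}+\dots,\qquad
\partial_tE_A\cong\beta^3\partial_rf_A+\dots,
$$

where the dots are linear in the right hand sides of (13) and their angular derivatives. We obtain $\mathcal C_i$ from these terms by replacing each right hand side of (13) with its left hand side.

The leading terms of (12) are then multiples of $\partial_rw^+_{nn}$ and $\partial_rf_A$. Those of (10) are multiples of $\partial_rf_n$, $\partial_rw^+_T$ and $\partial_rw^+_{nA}$. Finally, $\Psi_{AB}\cong-\frac12\partial_r(w^+_{AB})^{TF}$. After rescaling by constants, we may write all nine conditions as $B(U)=0$, with linearization

$$
\mathcal BU\cong\partial_rW^{in}(R). \tag{14}
$$

Note that $B(\bar U)=0$.

### C. The pseudo-spectral method

Fix an angular resolution $L$. We expand all fields in scalar, vector or tensor spherical harmonics with total angular momentum $l\le L$. Since $\mathcal L$ and $\mathcal B$ commute with rotations, they respect this truncation, and angular derivatives become finite matrices. Let $\mathcal P_N$ be the space of such fields that are polynomials of degree at most $N$ in $r$.

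The collocation grid has $\lceil3N/2\rceil+1$ Chebyshev–Lobatto points in $r$, as in the usual 2/3 rule. Its angular points carry a fixed quadrature that is exact up to degree $2L+4$. For $U\in\mathcal P_N$ we compute derivatives from the expansion and evaluate $F(U)$ and $B(U)$ pointwise on the grid. We denote by $I$ the quadrature projection onto $l\le L$, followed in the case of $F$ by interpolation in $r$.

It remains to filter $IF(U)$ back into $\mathcal P_N$. For a perturbation $U$ define

$$
Z=\partial_rW+\mathsf NW,\qquad \mathsf N_{ab}=\frac{\mathsf Q_{ab}}{c_a-c_b}\quad(a\ne b),\qquad \mathsf N_{aa}=0,
$$

where $a,b\in\{+,-,f\}$. This is the standard decoupling of fields with different speeds [15]. With $\rho=\mathrm{diag}(r^2,r^2,r^4)$, let

$$
\langle U,V\rangle=\int_{R_{in}}^RZ_V^*\,\rho\,Z_U\,dr+(y_V^*y_U)(R). \tag{15}
$$

Such products include integration over the unit sphere. For symmetric tensors we use $|w|^2=|w_{nn}|^2+|w_T|^2+|w_{nA}|^2+|w^{TF}_{AB}|^2$.

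Given $Z$ and $y(R)$, we recover $y$ from the linear ordinary differential equations $\partial_rW=Z-\mathsf NW$ and $\partial_rh_{ij}=d_{ij}(W)$. Thus $Z\in L^2$ and $y(R)$ can be prescribed freely. The norm $\|\cdot\|$ of (15) is equivalent to the $H^2$ norm of $(\phi,\tilde\gamma_{ij})$ plus the $H^1$ norm of the other fields.

Our method is the following system of ordinary differential equations for $U(t)\in\mathcal P_N$:

$$
\langle\partial_tU,V\rangle=\langle IF(U),V\rangle-\big[(\rho Z^{in}_V+W^{in}_V)^*\,\mathsf C\,IB(U)\big]_{r=R}
\quad\text{for all }V\in\mathcal P_N. \tag{16}
$$

The first term on the right is a fixed linear filter. The second is an upwind penalty, combined with a correction of the type introduced by Bjørhus [16]. The fields $W$ and $Z$ serve only to define these two matrices.

### D. Analysis of mode stability

**Proposition.** *For every $l$, the linearized problem $\partial_tU=\mathcal LU$, $\mathcal BU=0$ has no non-zero solution $e^{\lambda t}U$ with $\|U\|<\infty$ and $\mathrm{Re}\,\lambda>0$.*

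We write $\lambda=\sigma+i\omega$. After a remark on regularity we treat the constraints, the curvature and the gauge in turn, as is customary [8, 10].

**Regularity.** Let $\sigma\ge0$, $\|U\|<\infty$ and $(\lambda-\mathcal L)U=e$, where $e$ is analytic on $[R_{in},R]$. We claim that $U$ is analytic there.

By (7), $y$ solves a first order system whose only singular point is the horizon. With $\varrho=r-2$ it has the form $\varrho\,\partial_ry=\mathsf A(\varrho)y+\mathsf g(\varrho)$, with analytic $\mathsf A$ and $\mathsf g$. Only the $w^-$ rows of $\mathsf A(0)$ are non-zero. By (9) its eigenvalues are $0$, $-4\lambda$, $-4\lambda-1$ and $-4\lambda-5$, none of which has positive real part.

Since $\partial_ry\in L^2$, we have $\mathsf A(0)y(2)+\mathsf g(0)=0$. The power series recursion that starts from $y(2)$ is therefore solvable at every order. The series converges because the singular point is of the first kind [17]. Its difference from $y$ solves the homogeneous system and is $O(|\varrho|^{1/2})$, since $y\in H^1$. Non-zero homogeneous solutions are bounded below by a multiple of $|\varrho|^\delta$ for every $\delta>0$. So the difference vanishes, which proves the claim.

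It thus suffices to show that a mode with $\sigma>0$ vanishes for $2<r\le R$.

**Constraints.** Let $H=\mathcal H-\frac12\partial_i\mathcal G_i$ be the ADM Hamiltonian constraint, and let $\mathsf K$ be the matrix $\bar K_{ij}$. The $\tilde\Gamma^i$ equation and the contracted Bianchi identities give, to first order,

$$
\begin{aligned}
(\partial_0+\mathsf K)\mathcal G&=2\mathcal M,\\
[(\partial_0-\bar K-\mathsf K)\mathcal M]_i&=-\partial_iH+\partial_jP_{ij}-\partial_iP_{jj}=\tfrac12\Delta\mathcal G_i,\\
\partial_0H&=-\partial_i\mathcal M_i+2\bar KH+(\bar K\delta_{ij}-\bar K_{ij})P_{ij}.
\end{aligned}
$$

The Hamiltonian constraint drops out of the second line by (2). This is why we added $\alpha\mathcal H/2$ in (1). Since $\partial_0\mathsf K=\bar K\mathsf K$, the first two lines combine to

$$
\Box\mathcal G_i+(\mathsf K^2\mathcal G)_i=0,
$$

where $\Box=\Delta-(\partial_0-\bar K)\partial_0$ is the scalar wave operator of the background.

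Let $t_s$ be Schwarzschild time and $r_*$ the tortoise coordinate, and put $r\mathcal G=e^{\lambda t_s}\psi$. Then

$$
\partial_{r_*}^2\psi=(\lambda^2+\mathcal V)\psi,\qquad
\mathcal V=(1-\beta^2)\big(-\Delta_{S^2}/r^2+b^2-\mathsf K^2\big).
$$

The eigenvalues of $\mathsf K$ are $-b/2,b,b$, so $\mathcal V\ge0$. Regularity at the horizon implies that $\psi$ and $\partial_{r_*}\psi$ decay like $e^{\sigma r_*}$ as $r_*\to-\infty$. Integration by parts gives

$$
\mathrm{Re}\big(\bar\lambda\,\psi^*\partial_{r_*}\psi\big)(R)
=\sigma\int\big(|\partial_{r_*}\psi|^2+|\lambda|^2|\psi|^2+\psi^*\mathcal V\psi\big)\,dr_* . \tag{17}
$$

Condition (10) says $\partial_{r_*}\psi=-\lambda\psi$ at $R$, so the left hand side is non-positive. Hence $\mathcal G=0$ and $\mathcal M=0$. The remaining equation is $\beta\partial_rH=(\lambda-\bar K)H$ with $H(R)=0$, so $H=0$. The mode therefore solves the linearized vacuum Einstein equations.

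**Curvature.** Let $l\ge2$, and set

$$
x=1/r,\quad x_0=1/R,\quad \Lambda=l(l+1),\quad P=x^2(1-2x),\quad S=\Lambda-6x .
$$

In this step a prime means $d/dx$, and $u,v=t_s\mp r_*$. Each harmonic component of $r(1+\beta)^2\Psi_{AB}$ has the form $e^{\lambda v}\chi(x)$, with $\chi$ smooth on $[x_0,\frac12]$. Teukolsky's equation [18] and condition (11) become

$$
P\chi''-(P'+2\lambda)\chi'-(\Lambda-2+6x)\chi=0,\qquad \chi(x_0)=0. \tag{18}
$$

Put $\Phi=\chi''$, which is Chandrasekhar's transformation [18]. Differentiating (18) once and twice gives

$$
P\Phi'-2\lambda\Phi=S\chi'+6\chi,\qquad (P\Phi')'-2\lambda\Phi'-S\Phi=0. \tag{19}
$$

The second equation is the Regge–Wheeler equation for $\psi=e^{\lambda r_*}\Phi$, with potential $\mathcal V=PS\ge0$.

Suppose $\chi\ne0$. Then $\chi'(x_0)\ne0$. Since $P'(x_0)>0$, Eq. (18) gives $\Phi(x_0)\ne0$. By (18) and (19), at $x_0$,

$$
z\equiv\frac{\partial_{r_*}\psi}{\psi}=\lambda-\frac{P\Phi'}{\Phi}=-\lambda-\frac{\mathcal V}{P'+2\lambda}.
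$$

In particular $\mathrm{Re}\,z<0$. Identity (17) gives $\mathrm{Re}(\bar\lambda z)>0$. Together with $|P'+2\lambda|\ge2|\lambda|$ this implies

$$
|\lambda|^2<\tfrac12\mathcal V(x_0)\le\tfrac12\Lambda x_0^2 . \tag{20}
$$

We now show that (20) forces $\mathrm{Re}\,z\ge0$. Multiplying the Regge–Wheeler equation by $\bar\Phi$ and integrating the real part, we get

$$
|\Phi(x_0)|^2\,\mathrm{Re}\,z=\sigma|\Phi(\tfrac12)|^2+\int_{x_0}^{1/2}\big[P|\Phi'|^2+S|\Phi|^2-2\omega\,\mathrm{Im}(\bar\Phi\Phi')\big]dx. \tag{21}
$$

On $[x_0,\frac13]$ the function $P$ increases and $S\ge\frac23\Lambda$. So $PS\ge\frac23\mathcal V(x_0)>\omega^2$, and the integrand is non-negative there.

On $[\frac13,\frac12]$ we multiply the equation by $2(x-\frac13)\bar\Phi'$ and integrate the real part. Dropping terms of favorable sign, we obtain

$$
\int_{1/3}^{1/2}\big[P-(x-\tfrac13)P'\big]|\Phi'|^2dx\le\int_{1/3}^{1/2}S|\Phi|^2dx .
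$$

The bracket equals $1/27$ at $x=\frac13$ and increases, because $P''<0$. Also $S\ge\Lambda/2$. The Cauchy–Schwarz inequality and (20) now give

$$
2|\omega|\int_{1/3}^{1/2}|\Phi||\Phi'|\,dx\le\sqrt{108}\;x_0\int_{1/3}^{1/2}S|\Phi|^2dx .
$$

Since $R\ge11>\sqrt{108}$, the right hand side of (21) is non-negative. This contradicts $\mathrm{Re}\,z<0$. Hence $\Psi_{AB}=0$.

**Reduction to pure gauge.** We use the gauge invariant formalism in the form of Eqs. (18), (20) and (21) of [14] and Eqs. (4.14) and (4.16) of [19]. For $l\ge2$, a vacuum perturbation is determined up to gauge by amplitudes $G_{ab}$, $G$ (even parity) and $\Phi_o$ (odd parity) on the $(t,r)$ plane. They satisfy

$$
G^a{}_a=0,\qquad \nabla^bG_{ab}=\nabla_aG,
$$

and $\Phi_o$ obeys the Regge–Wheeler equation. The even and odd parts of $\Psi_{AB}$ are proportional to $G_{vv}$ and $\nabla_v\nabla_v(r\Phi_o)$. For our mode the amplitudes are proportional to $e^{\lambda t}$ and regular at the horizon, where $|e^{\lambda u}|\to\infty$.

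In the even case $G_{vv}=G_{uv}=0$, so $\partial_vG=0$. Thus $G$ is a multiple of $e^{\lambda u}$ and must vanish. Then $\partial_vG_{uu}=0$, and $G_{uu}=G_{tt}$ vanishes for the same reason.

In the odd case $r$ is an affine parameter on outgoing rays, so $\Phi_o=e^{\lambda u}(a_0+a_1x)$. The second factor obeys the last equation in (19) with $\lambda\to-\lambda$, whose term linear in $x$ gives $6a_0=(\Lambda-2)a_1$. Boundedness at the horizon requires $a_0+a_1/2=0$. Hence $\Phi_o=0$.

For $l\le1$, a vacuum perturbation is pure gauge apart from constant changes of mass and angular momentum [20]. These are gauge invariant, so they vanish for time dependence $e^{\lambda t}$.

In all cases the mode is thus $\pounds_\zeta\bar g$ for $r>2$, where $\bar g$ is the background spacetime metric. The field $\partial_t\zeta-\lambda\zeta$ is Killing and therefore independent of $t$. Adding $1/\lambda$ times this field to $\zeta$ makes $\zeta$ proportional to $e^{\lambda t}$. Moreover, $\zeta$ extends smoothly to $r=2$, because $(\zeta,\nabla\zeta)$ obeys the Killing transport equations along radial lines with a smooth source.

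**Gauge.** Write $\zeta=T\partial_0+Y^i\partial_i$. Then

$$
h_{ij}=2\partial_{(i}Y_{j)}-2T\bar K_{ij},\qquad
\kappa_{ij}=-\partial_i\partial_jT-T\pounds_\beta\bar K_{ij}+\pounds_Y\bar K_{ij}.
$$

The conditions $\delta\alpha=h/2$ and $\delta\beta^i=0$ read

$$
\partial_0T=\tfrac12h=\partial_iY_i-\bar KT,\qquad (\partial_0+\mathsf K)Y=\nabla T. \tag{22}
$$

By the Gauss equation, $\mu$ is the spacetime sectional curvature along the sphere, up to terms quadratic in the shears. To first order this is $2M/r^3$ evaluated on the displaced sphere. Hence $X=\zeta^r=Y_n-\beta T$.

Using $h_{nn}=2(\partial_rY_n-\beta'T)$ and $\kappa_{nn}=-\partial_r^2T+\beta''X+\beta'h_{nn}$, we find from (22)

$$
\begin{aligned}
\partial_t(T-\beta Y_n)&=\Theta,\qquad \partial_tY_A=\beta h_{nA}+\partial_A(T-\beta Y_n),\\
\partial_t(T+Y_n)&=(1+\beta)\partial_rT+\tfrac12(h+\beta h_{nn})-\beta'X,\\
(\partial_t-\beta')\partial_rT&=\tfrac12\partial_rh-\beta\kappa_{nn}+\beta\beta'h_{nn}+\beta\beta''X .
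\end{aligned}
$$

We apply $\partial_t-\beta'$ to the second line and use $\partial_tX=(1-\beta)\partial_t(T+Y_n)-\Theta$. Together with the first line this gives

$$
E_n=(\partial_t+M/r^2)\,\partial_t(T+Y_n),\qquad E_A=\partial_t^2Y_A. \tag{23}
$$

Since the constraints vanish and $\sigma>0$, condition (12) yields $T+Y_n=0$ and $Y_A=0$ at $R$.

The energy identity of (22) on $2\le r\le R$ is

$$
\int\big[(2\sigma+3\bar K)|T|^2+\bar Y\cdot(2\sigma+\bar K+2\mathsf K)Y\big]d^3x
=\Big[\oint\big(\beta|T|^2+\beta|Y|^2+2\,\mathrm{Re}\,\bar TY_n\big)dA\Big]_{r=2}^{r=R}.
$$

The surface integrand equals $2(\beta-1)|T|^2\le0$ at $R$, and it is non-negative at the horizon. Since $\bar K+2\mathsf K\ge b/2$, we conclude that $\zeta=0$. This proves the proposition.

## III. Evolving a single black hole with the BSSN system

We now turn to the discrete non-linear system (16). Let $\bar U_N\in\mathcal P_N$ be the Chebyshev interpolant of $\bar U$, and let $A_N$ be the linearization of (16) at $\bar U_N$.

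**Theorem.** *Fix $0<R_{in}<2M$, $R_{out}\ge11M$ and any $L$. There are positive constants $N_0,c,p$ such that the following holds for all $N\ge N_0$.*

*(a) For all $t\ge0$,*

$$
\|e^{tA_N}\|\le N^p(1+t)^p\exp(e^{-cN}t).
$$

*In particular, every eigenvalue of $A_N$ has real part at most $e^{-cN}$.*

*(b) Let $e^{-cN}\le\epsilon\le1/N$. Take any initial data in $\mathcal P_N$ with $\|U(0)-\bar U_N\|\le\epsilon^p$, and add to $\partial_tU$ any time dependent error in $\mathcal P_N$ of norm at most $\epsilon^p$. Then the solution of (16) exists and satisfies*

$$
\|U(t)-\bar U\|\le\epsilon\qquad\text{for }0\le t\le1/\epsilon .
$$

*(c) If the term $-\epsilon(U-\bar U_N)$ is also added to $\partial_tU$, the same bound holds for all $t\ge0$.*

The perturbations need not satisfy the constraints or the boundary conditions, and they need have no symmetry. The choice $\epsilon=e^{-cN}$ in (b) gives geometric convergence up to $t=Me^{cN}$.

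In the proof, $C$, $\gamma$ and $c_0$ denote positive constants independent of $N$, and the linear problems are complexified. By Markov's inequality, any two Sobolev norms on $\mathcal P_N$ differ by at most a power of $N$.

### A. The energy estimate

Define

$$
a(U,V)=\langle\mathcal LU,V\rangle-\big[(\rho Z_V^{in}+W_V^{in})^*\mathsf C\,\mathcal BU\big]_{r=R},
$$

and define $\mathcal L_N$ on $\mathcal P_N$ by $\langle\mathcal L_NU,V\rangle=a(U,V)$.

The coefficients of $\mathcal L$ are analytic in $r$, so they are exponentially close to polynomials of degree at most $N/2$. The operator $I$ is exact on products of such polynomials with elements of $\mathcal P_N$. Also, $\bar U_N-\bar U$ is exponentially small in every fixed Sobolev norm. Hence

$$
\|A_N-\mathcal L_N\|\le Ce^{-c_0N}. \tag{24}
$$

By the choice of $\mathsf N$, the matrix $\mathsf Q+\mathsf{NC}-\mathsf{CN}$ is the block diagonal part $\mathsf Q^d$ of $\mathsf Q$. Differentiating (7) therefore gives

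$$
Z_{\mathcal LU}=\mathsf C\partial_rZ+(\beta'+\mathsf Q^d)Z+\mathsf T_0y,\qquad
y_{\mathcal LU}=(\mathsf CZ,0)+\mathsf T_1y,
$$

with analytic matrices $\mathsf T_0$ and $\mathsf T_1$.

Let $\hat Z$ be $Z(R)$ with its incoming part replaced by $Z^{in}(R)-\mathcal BU$. By (14), this incoming part depends only on $y(R)$. Integration by parts yields

$$
\begin{aligned}
a(U,V)={}&\int\Big\{-\partial_r(\rho\mathsf CZ_V)^*Z+Z_V^*\rho\big[(\beta'+\mathsf Q^d)Z+\mathsf T_0y\big]\Big\}dr\\
&-(Z_V^*\rho\mathsf CZ)(R_{in})+\big[(\rho Z_V+W_V)^*\mathsf C\hat Z+y_V^*\mathsf T_1y\big](R).
\end{aligned}\tag{25}
$$

In $2\,\mathrm{Re}\,a(U,U)$, the interior term quadratic in $Z$ has the matrix $-(\rho\mathsf C)'+2\rho(\beta'+\mathsf Q^d)$. On the $w^\pm$ blocks it equals $r^2b(2q-\frac52)$. By (9), $\mathrm{Re}(w^*qw)\le\frac65|w|^2$, so these blocks are negative definite. On the $f$ block it is at most $r^4b(4-\frac92)<0$. This is a form of the red-shift estimate [21].

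The boundary terms quadratic in $Z$ are $-Z^*\rho|\mathsf C|Z$ at both ends. Every other term contains a factor $y$. With

$$
\|U\|_\partial^2=\|U\|^2+|Z(R_{in})|^2+|Z(R)|^2,\qquad |U|_0^2=\int|y|^2dr+|y(R)|^2,
$$

Young's inequality gives

$$
\mathrm{Re}\,a(U,U)\le-\gamma\|U\|_\partial^2+C|U|_0^2. \tag{26}
$$

Let $\|\cdot\|_1$ be the norm with one more radial derivative than $\|\cdot\|$. The two forms of $a$ also show that

$$
|a(U,V)|\le C\|U\|_1\|V\|_\partial,\qquad |a(U,V)|\le C\|U\|_\partial\|V\|_1. \tag{27}
$$

### B. Neutral modes

Some perturbations, such as a change of mass, cannot be expected to decay. Let $\mathcal E$ be the space of analytic $e$ with $l\le L$ that have two properties:

- $e$ is annihilated by some non-zero polynomial in $\mathcal L$ with purely imaginary roots;
- $\mathcal B\mathcal L^je=0$ for all $j\ge0$.

This space is finite dimensional. Indeed, let $e_1,\dots,e_\nu$ be an orthonormal basis of a finite dimensional $\mathcal L$-invariant subspace of $\mathcal E$. The trace of $\mathcal L$ on it is imaginary, so (26) gives

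$$
0=\sum_j\mathrm{Re}\,a(e_j,e_j)\le-\gamma\nu+C\sum_j|e_j|_0^2 .
$$

The components of $y(r)$ are linear functionals that are bounded uniformly in $r$. By Bessel's inequality the last sum is bounded independently of the subspace, and hence so is $\nu$. Every finite subset of $\mathcal E$ lies in such a subspace, which proves the assertion.

Let $J=\mathcal L|_{\mathcal E}$. Then $e^{tJ}$ grows at most polynomially. Let $\Pi_N$ be the orthogonal projection onto $\mathcal P_N$. Analyticity gives $\|e-\Pi_Ne\|_1\le Ce^{-c_0N}\|e\|$ on $\mathcal E$. Since $a(e,V)=\langle Je,V\rangle$, Eq. (27) implies

$$
\|\mathcal L_N\Pi_Ne-\Pi_NJe\|\le Ce^{-c_0N}\|e\|. \tag{28}
$$

### C. Decay of all other modes

The orthogonal complement of $\Pi_N\mathcal E$ in $\mathcal P_N$ is $\mathcal F_N=\mathcal P_N\cap\mathcal E^\perp$. Let $D_N$ be the compression of $\mathcal L_N$ to $\mathcal F_N$. We will show that, for large $N$,

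$$
\|(\lambda-D_N)^{-1}\|\le C\qquad\text{whenever }\mathrm{Re}\,\lambda\ge0. \tag{29}
$$

The argument follows the compactness method for Galerkin approximations [22].

If (29) fails, then along some sequence $N\to\infty$ there are $\lambda_N$ with $\mathrm{Re}\,\lambda_N\ge0$, unit vectors $U_N\in\mathcal F_N$, elements $e_N\in\mathcal E$ and remainders $g_N\to0$ such that

$$
\lambda_N\langle U_N,V\rangle-a(U_N,V)=\langle e_N+g_N,V\rangle\qquad\text{for all }V\in\mathcal P_N. \tag{30}
$$

Taking $V=U_N$ and using (26) gives $\gamma\|U_N\|_\partial^2\le C|U_N|_0^2+o(1)$. So the boundary values of $Z_{U_N}$ are bounded, and $|U_N|_0$ is bounded away from zero. Along a subsequence these boundary values converge and $U_N\to U$ weakly. Since $H^1$ embeds compactly in the continuous functions, $y_{U_N}\to y_U$ uniformly. Thus $U\ne0$ and $U\perp\mathcal E$.

Taking $V=\Pi_Ne_N$ and using (27) shows that $e_N$ is bounded. Taking a fixed polynomial $V$ with $\langle U,V\rangle\ne0$ then shows that $\lambda_N$ is bounded. We may assume that $e_N\to e$ and $\lambda_N\to\lambda$.

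We now pass to the limit in (30), with $a$ in the form (25) and $V$ a fixed polynomial. In the limit, $Z(R_{in})$ and the outgoing part of $\hat Z$ stand for the limits of the boundary values. By density, the resulting identity holds for all $Z_V\in H^1$ and all $y_V(R)$. Put $\Xi=(\lambda-\mathcal L)U-e$, and test in three steps.

1. Take $y_V(R)=0$ and $Z_V$ of compact support. This gives $Z_\Xi=0$. Since $\mathsf C$ is invertible near both ends, $Z_U$ is in $H^1$ there.
2. Take $y_V(R)=0$ and general $Z_V$, and integrate by parts. This gives $\hat Z=Z_U(R)$, whose incoming part says $\mathcal BU=0$.
3. Take general $y_V(R)$. This gives $y_\Xi(R)=0$, and hence $\Xi=0$.

So $(\lambda-\mathcal L)U=e\in\mathcal E$ and $\mathcal BU=0$. By Sec. II D, $U$ is analytic. If $\mathrm{Re}\,\lambda=0$, then $U\in\mathcal E$ by the definition of $\mathcal E$. If $\mathrm{Re}\,\lambda>0$, then $U-(\lambda-J)^{-1}e$ is a growing mode. It vanishes by the proposition, so again $U\in\mathcal E$. Both cases contradict $0\ne U\perp\mathcal E$, and (29) follows.

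By (26), the direct sum of the $D_N$ generates a strongly continuous semigroup on a Hilbert space. The Gearhart–Prüss theorem [23] states that such a semigroup decays exponentially if the resolvent of its generator exists and is uniformly bounded for $\mathrm{Re}\,\lambda>0$. Thus, uniformly in large $N$,

$$
\|e^{tD_N}\|\le Ce^{-\gamma t}. \tag{31}
$$

### D. The run-time

Decompose $\mathcal P_N=\Pi_N\mathcal E\oplus\mathcal F_N$. By (24) and (28), $A_N$ differs by $O(e^{-c_0N})$ from a block triangular matrix $\hat A_N$ whose diagonal blocks are a copy of $J$ and $D_N$. The off-diagonal block is bounded by a power of $N$. By (31), there is an $s$ with

$$
\|e^{t\hat A_N}\|\le CN^s(1+t)^s .
$$

Let $\tau=e^{-c_1N}$ with $0<c_1<c_0/(s+1)$, and put

$$
\Omega(t)=\sup_{t'\le t}\;(1+t')^{-s}e^{-\tau t'}\|e^{t'A_N}\| .
$$

Duhamel's formula gives $\Omega\le CN^s+CN^se^{-c_0N}\tau^{-s-1}\Omega$. For large $N$ the last term is at most $\Omega/2$. This proves (a), for any $p\ge s+1$ and $c\le c_1$.

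Now take $c<c_1$, let $e^{-cN}\le\epsilon\le1/N$, and set $\eta=U-\bar U_N$. Near $\bar U$, the functions $F$ and $B$ are analytic in $U$ and finitely many of its derivatives. Together with Markov's inequality and the bound just proved, this gives an integer $m>s$, independent of $N$ and $\epsilon$, such that for large $N$:

- $\|e^{tA_N}\|\le\epsilon^{-m}e^{\epsilon t/2}$;
- the non-linear remainder of (16) is at most $\epsilon^{-m}\|\eta\|^2$ whenever $\|\eta\|\le\epsilon^m$.

Set $p=3m+4$. Since $F(\bar U)=B(\bar U)=0$, the right hand side of (16) at $\bar U_N$ is exponentially small. By decreasing $c$ we make both it and $\|\bar U_N-\bar U\|$ smaller than $\epsilon^p$.

As long as $\|\eta\|\le\epsilon^{2m+2}$, the non-linear remainder is at most $\epsilon^p$, so $\|\partial_t\eta-A_N\eta\|\le3\epsilon^p$. For $t\le1/\epsilon$ it follows that

$$
\|\eta(t)\|\le2\epsilon^{-m}\big(\epsilon^p+3\epsilon^{p-1}\big)\le8\epsilon^{2m+3}. \tag{32}
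$$

For $N>16$ this is less than half of the assumed bound. By continuity the solution exists and satisfies (32) up to $t=1/\epsilon$, which proves (b).

With the relaxation term, the linear propagator is bounded by $\epsilon^{-m}e^{-\epsilon t/2}$. Its integral over all times is $2\epsilon^{-m-1}$, so (32) holds for every $t$. This proves (c).

## IV. Discussion

We have shown that the second order BSSN system can evolve an excised black hole by a pseudo-spectral method, without symmetries, for a time exponential in the radial resolution. The outer boundary need not be moved outward, as it was in [3]. Part (b) also covers errors from rounding or time integration. If they are of size $\delta$ with $e^{-cN}\le\delta^{1/p}\le1/N$, the run-time is at least $M\delta^{-1/p}$. A growing mode would allow only a time of order $M\log(1/\delta)$. Similarly, the relaxation rate in (c) may be as small as $e^{-cN}$, which could not suppress a mode with a fixed growth rate.

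The proof shows what each ingredient does. The constraint additions reduce constraint propagation to a wave equation with non-negative potential and a transport equation. The condition $\Psi_0=0$ admits no growing curvature mode for $R\ge11M$, at any multipole and without expanding in $M/R$. In Painlevé–Gullstrand coordinates the densitized lapse and fixed shift make the gauge system dissipative. Finally, the filter carries the red-shift estimate over to the discrete system, which excludes spurious growing modes.

The result has limits. The proposition holds for all $l$, but the constants of the theorem may depend on $L$. The theorem thus concerns radial refinement at an arbitrary fixed angular resolution, as in the convergence tests of [2, 3], and makes no claim about $L\to\infty$. The constants come from a compactness argument and have not been computed. We have run no simulations, so we cannot say which resolution and floating point precision are needed in practice. Rapidly rotating holes and binaries are not covered, since both the mode analysis and the filter use the spherical symmetry of the background.
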